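# The Sample Complexity of Testing the Independence of Irrelevant Alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many observed choices are needed to decide whether a population obeys the Independence of Irrelevant Alternatives (IIA) or is $\delta$-far from it in total variation? Seshadri and Ugander proved a lower bound for Eulerian collections of choice sets, and left open both its sharpness and the existence of a sublinear test. We show that for every connected collection $\mathcal C$ on $n$ items the answer is of order
$$\frac{\sqrt r}{\delta^2}+\frac{\big(\sum_{C\in\mathcal C}\sqrt{|C|}\big)^{2/3}}{\delta^{4/3}},$$
up to an additive term $O(n\log^5 n/\delta)$, where $r$ is the cycle rank of the comparison incidence graph. Up to logarithms, the additive term cannot be removed. The formula is sharp up to absolute constants for all sufficiently rich collections, and for every collection once $\delta$ is small. At fixed small $\delta$, testing takes $\Theta(n^{4/3})$ samples on all pairs and $\Theta(n^{1/3}2^{2n/3})$ samples on all subsets. We assume nothing about the range of the utilities or the frequencies of the choice sets.

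## 1 Introduction

Choice data record which item was picked from which set. The standard model for such data, the multinomial logit, gives each item a weight and picks items in proportion to their weights. Luce [9] showed that this amounts to the Independence of Irrelevant Alternatives (IIA). Anyone who fits the model should therefore want to know how much data it takes to check IIA.

Seshadri and Ugander [16] posed this as a finite-sample minimax problem. Let $d$ be the sum of the sizes of the choice sets. When the item–set incidence graph is Eulerian, they proved that the sample complexity satisfies
$$N_\delta\gtrsim \frac{\sqrt d}{\mu^2\sqrt\alpha\,\delta^2}.\tag{1}$$
Here $\mu$ is the mean cycle length in a cycle decomposition, and $\alpha$ is the sum of the squared cycle lengths divided by $d$. They asked whether a test can use fewer than order $d$ samples, and whether (1) is tight. We construct such a test, and show that (1) is too small by a polynomial factor on all pairs and by an exponential factor on all subsets.

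**Prior work on hypothesis testing IIA.** Classical tests, such as that of Hausman and McFadden [7], are justified asymptotically. The closest finite-sample upper bounds are those of Makur and Singh [10, 11]. They treat pairwise comparisons in a fixed design with repeated observations of every compared pair, measure separation in Frobenius norm, and keep choice probabilities away from $0$ and $1$. Their rates are sharp for the complete graph, where that design uses at least order $n^2$ observations. Singh and Davidov [17] test lack of fit for cardinal paired comparisons. We know of no earlier matching bounds in the model of [16].

**Prior work behind the proofs.** When every set contains every item, the analogous problem is independence testing, whose rate was found by Diakonikolas and Kane [4]. Our formula has the same form. We borrow their reweighting by sample counts, and the idea of hiding light cells among heavy ones (see also [3]). The lower bounds also use random perturbations [15, 16] and moment matching [18].

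Markov chains built from comparisons are a standard tool for estimation [12, 13] and testing [10]. Fotakis, Kalavasis and Tzamos [6] simulate such a chain from samples after rescaling by a pilot estimate. We also use exact conditional inference [8], independent copies of a nuisance estimate [14], and expander decompositions, whose links to effective resistance and to resampling appear in [1] and [5].

**The present work.** Two effects make testing hard. A violation can point in any of $r$ independent directions, and the unknown frequencies of the choice sets can conceal it. To match the resulting lower bounds, a test must avoid the bias caused by plugging in estimated weights. We estimate the weights by occupation times of a Markov chain driven by the data. These are exactly unbiased, and they enter our statistic linearly.

Sections 2 and 3 give the definitions and the main result. Section 4 proves the lower bounds, Section 5 builds the parts of the test, and Section 6 assembles them. Section 7 treats specific collections.

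## 2 Preliminary definitions

Throughout, $c$ and $K$ denote small and large absolute constants, and $\lesssim,\asymp$ hide absolute constants.

### 2.1 Choice systems and IIA

Let $\mathcal X$ be a set of $n$ items and $\mathcal C$ a collection of $m$ distinct subsets of size at least two. A *choice system* is a distribution $q$ on $E=\{(x,C):x\in C\in\mathcal C\}$. Its set frequencies are $w_C=\sum_x q(x,C)$.

For $\gamma\in(0,\infty)^{\mathcal X}$, write $\gamma(A)=\sum_{x\in A}\gamma_x$ and $P_\gamma(x|C)=\gamma_x/\gamma(C)$. The system is *IIA* if $q(x,C)=w_CP_\gamma(x|C)$ for some $\gamma$.

### 2.2 Separation from IIA

A system is *$\delta$-far* if its total variation distance from every IIA system is at least $\delta$. Let $\mathcal K\subset\mathbb R_+^E$ be the closure of the cone of vectors $(a_xb_C)$ with positive factors. For $\lambda\in\mathbb R^E_+$, let $|\lambda|$ be its total mass and $\operatorname{dist}(\lambda)$ its $\ell_1$ distance from $\mathcal K$. The distance of $q$ from IIA lies between $\operatorname{dist}(q)/2$ and $\operatorname{dist}(q)$.

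We allow $w_C=0$. Forbidding this, as [16] does, changes only constants, because error probabilities are continuous in $q$.

### 2.3 Comparison incidence graphs

The graph $G_{\mathcal C}$ has vertex set $\mathcal X\cup\mathcal C$ and edge set $E$. As in [16], we assume that it is connected and contains a cycle, so $n\ge3$. Put
$$d=\sum_C|C|,\qquad r=d-n-m+1,\qquad S=\sum_C\sqrt{|C|}.$$
A *circulation* is a vector on $E$ whose entries sum to zero at every vertex. Circulations form a space of dimension $r$. Since $d\ge2m$, we have $S\le d\le 2r+2n$.

## 3 Bounds on the sample complexity

### 3.1 Minimax risk preliminaries

A test sees $N$ independent draws from $q$ and may randomize. Its risk is the average of its worst error probability over IIA systems and its worst error probability over $\delta$-far systems. The *sample complexity* $N_\delta$ is the least $N$ at which some test has risk at most $1/3$. Define
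$$F=\frac{\sqrt r}{\delta^2}+\frac{S^{2/3}}{\delta^{4/3}}.$$

### 3.2 Statement of main result

**Theorem 1.** *There are absolute constants $c,K>0$ such that, for every $\mathcal C$ and every $0<\delta\le c$:*

- *(a) $N_\delta\ge c\sqrt r/\delta^2$ if $\delta\le 4cr/d$, which is automatic when $d\ge4n$;*
- *(b) $N_\delta\ge cS^{2/3}/\delta^{4/3}$ if $S\ge Kn\log n$;*
- *(c) $N_\delta\le K(F+n\log^5n/\delta)$.*

*Consequently, with no condition on $\mathcal C$,*
$$F\lesssim N_\delta+\frac{n\log n}{\delta}\qquad\text{and}\qquad N_\delta\lesssim F+\frac{n\log^5n}{\delta}.\tag{2}$$

**Corollary 1.** *For $\delta\le c$, we have $N_\delta\asymp F$ whenever $S\ge n^{3/2}\log^8n$ or $\delta\le\sqrt r/(n\log^5n)$.*

Part (a) alone improves (1) by a factor of order at least $\mu^2$, and needs no Eulerian hypothesis. Indeed, a cycle decomposition has at most $r$ cycles, so $\alpha\ge\mu\ge d/r$. The construction behind (1) requires $\delta\le1/(2\mu)\le r/(2d)$, so (a) covers its range up to a constant.

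| Structure of $\mathcal C$ | Lower bound in [16] | Order of $N_\delta$ |
|---|---|---|
| All subsets | $\dfrac{\sqrt{n2^n}}{\delta^2\log^{5/2}n}$ | $\dfrac{\sqrt{n2^n}}{\delta^2}+\dfrac{n^{1/3}2^{2n/3}}{\delta^{4/3}}$ |
| All pairs | $\dfrac n{\delta^2}$ | $\dfrac n{\delta^2}+\dfrac{n^{4/3}}{\delta^{4/3}}$ |
| Single big cycle | $\dfrac1{n^2\delta^2}$ | $\dfrac1{\delta^2}$, for $\delta\le \dfrac{c}{n\log^5n}$ |

It is natural to hope that $N_\delta\asymp F$ always. This is false, and the additive term in (2) is needed up to logarithms.

**Theorem 2.** *For large $n$, $2n\le m\le\binom n2$ and $\delta\le c/\log^4n$, some connected collection of $m$ pairs has $N_\delta\gtrsim n/(\delta\log^3n)$.*

## 4 Testing relaxations and lower bounds

Let $\mathbb P_\lambda$ be the law of independent Poisson counts with means $\lambda_e$. For random $\Lambda$, let $\mathbb P_\Lambda$ be the corresponding mixture. We use $\mathrm{TV}\le\frac12\sqrt{\chi^2}$ and the identity
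$$\int\frac{d\mathbb P_\lambda\,d\mathbb P_{\lambda'}}{d\mathbb P_\nu}=\exp\sum_e\frac{(\lambda_e-\nu_e)(\lambda'_e-\nu_e)}{\nu_e}.\tag{3}$$

**Lemma 1.** *Let $M\ge80$, and let $\Lambda_0,\Lambda_1$ be random vectors in $\mathbb R^E_+$ with $\mathrm{TV}(\mathbb P_{\Lambda_0},\mathbb P_{\Lambda_1})\le0.1$. Suppose each of the following events has probability at least $0.95$:*

- *$|\Lambda_0|\ge M$ and $\Lambda_0\in\mathcal K$;*
- *$|\Lambda_1|\ge M$ and $\operatorname{dist}(\Lambda_1)\ge2\delta|\Lambda_1|$.*

*Then $N_\delta>M/2$.*

*Proof.* Apply a test for $N\le M/2$ samples to the Poisson observations in random order. When $|\Lambda_i|\ge M$, fewer than $N$ are available with probability at most $4/M\le0.05$. By continuity, the type I guarantee extends to normalized points of $\mathcal K$. So the two worst-case errors sum to at least $0.9-4(0.05)>2/3$. ∎

### 4.1 Perturbing along paths

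**Lemma 2.** *If $\delta\le cr/d$, then $N_\delta\gtrsim\sqrt r/\delta^2$.*

*Proof.* Repeatedly delete leaves from $G_{\mathcal C}$, and give intensity zero to the deleted edges. Call the remaining vertices of degree at least three *branch vertices*. If there are none, designate any one remaining vertex. The remaining edges split into $t$ paths, possibly closed, between $v$ branch vertices. Here $t=r+v-1\ge r$ and $v-1\le2t/3$.

Put $b=480^{-6}$, $\epsilon=500\delta/b$ and $M=\sqrt t/(20\epsilon^2)$. For small $c$, we have $\epsilon\le r/(12d)$ and $M\ge160$.

*The priors.* Give branch vertices weight $1$, and give the interior vertices of a path of length $L$ weight $L^{-1/2}$. Let $\Lambda_0(e)$ be $M/t$ times the product of the endpoint weights. Then $\Lambda_0\in\mathcal K$. Each edge of the path has intensity at least $M/(tL)$, and the path has total intensity in $[M/t,3M/t]$.

Orient each path $P$. Set $s_e=1$ if $e$ is traversed from item to set, and $s_e=-1$ otherwise. With $\xi_P$ independent and uniform on $[-1,1]$, let
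$$\Lambda_1(e)=\Lambda_0(e)(1+\epsilon s_e\xi_P),\qquad e\in P.$$
Then $M/2\le|\Lambda_1|\le 9M/2$. By (3) and $\mathbb Ee^{s\xi\xi'}\le e^{s^2/2}$, we get $1+\chi^2\le\exp(9\epsilon^4M^2/(2t))$. Hence $\mathrm{TV}\le0.1$.

*Separation.* For $\lambda$ positive on the paths, define
$$\theta_P(\lambda)=\frac1{\epsilon|P|}\sum_{e\in P}s_e\log\frac{\lambda_e}{\Lambda_0(e)}.$$
If $\lambda=(a_xb_C)$, this sum telescopes to a difference of potentials at the ends of $P$. So $\theta(\lambda)$ lies in a fixed subspace $U\subset\mathbb R^t$ of dimension at most $2t/3$.

On the other hand, $\theta_P(\Lambda_1)$ is a function of $\xi_P$ that vanishes at $0$ and has derivative in $[2/3,2]$. These coordinates are therefore independent, bounded by $2$, and have densities at most $1$.

Fix a set $I$ of at least $5t/6$ paths. The $\ell_\infty$ ball of radius $3$ in $U|_I$ has a $b$-net of size at most $(7/b)^{2t/3}$. The probability that some point of $U$ is within $b$ of $\theta(\Lambda_1)$ on some such $I$ is thus at most
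$$2^t(7/b)^{2t/3}(4b)^{5t/6}\le(24b^{1/6})^t\le0.05 .$$

Outside this event, every positive $\lambda=(a_xb_C)$ satisfies $\sum_{e\in P}|\log(\lambda_e/\Lambda_1(e))|>b\epsilon|P|$ on more than $t/6$ paths. At most $\epsilon d\le t/12$ paths are longer than $1/\epsilon$. Since $|e^s-1|\ge\frac12\min(1,|s|)$, each of the others contributes at least $b\epsilon M/(4t)$ to $\|\lambda-\Lambda_1\|_1$. Hence $\operatorname{dist}(\Lambda_1)\ge b\epsilon M/48\ge2\delta|\Lambda_1|$. Apply Lemma 1 with $M/2$. ∎

### 4.2 Hiding violations among frequent sets

**Lemma 3.** *If $\delta\le c$ and $S\ge Kn\log n$, then $N_\delta\gtrsim S^{2/3}/\delta^{4/3}$.*

*Proof.* Put $\epsilon=100\delta$, $M=S^{2/3}/(10\epsilon^{4/3})$ and $\rho_C=M\sqrt{|C|}/S$, so that $\sum_C\rho_C=M$.

Suppose first that the sets with $\rho_C>1/400$ carry half of this sum. Then $d=(S/M)^2\sum\rho_C^2\ge S^2/(800M)\ge M^2\epsilon^4$. Also $d\ge S\ge4n$, so $r\ge d/4$. Lemma 2 now gives $N_\delta\gtrsim M$.

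*The priors.* Otherwise, use only the sets with $\rho_C\le1/400$. Independently make each one *heavy* with probability $\rho_C$, and *light* otherwise. A heavy set gets total intensity $1$, and a light set gets $\mu_C=\epsilon\rho_C$. In $\Lambda_0$, the intensity of each set is spread evenly over its items.

To obtain $\Lambda_1$, fix $\lfloor|C|/2\rfloor$ disjoint pairs in each light set. In each pair, a fair coin picks the item that receives all of the pair's intensity. With probability at least $0.99$, the total mass is in $[M/4,3M]$.

*Indistinguishability.* Fix $C$, write $k=|C|$, and drop the other subscripts. Let $H$ be the law of its counts when heavy, and $L_0,L_1$ the laws when light. By (3), the $\chi^2$ divergence for this set is at most
$$\frac1\rho\int\frac{(L_1-L_0)^2}{H}=\frac{e^{(1-\mu)^2}}{\rho}\Big(\cosh(2\mu^2/k)^{\lfloor k/2\rfloor}-1\Big)\le\frac{6\mu^4}{k\rho}=\frac{6\epsilon^4M^2\rho}{S^2}.$$
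These bounds sum to at most $0.006$. The sets are independent, so $\mathrm{TV}\le0.1$.

*Separation.* By Markov's inequality, with probability at least $0.99$ the light sets carry three quarters of $\sum\mu_C$. Their pairs then have total intensity $W\ge\epsilon M/4$. Each pair has intensity at most $2\epsilon M/S$.

Fix a ranking of the items. By Hoeffding's inequality, the pairs whose coin picks the lower-ranked item have total intensity at least $W/4$, except with probability $e^{-S/64}$. Since $S\ge Kn\log n$, this holds for all $n!$ rankings at once with probability at least $0.99$.

Given $(a_xb_C)$, rank the items by $a_x$. On each pair just counted, the $\ell_1$ error is at least the intensity of the pair. So $\operatorname{dist}(\Lambda_1)\ge\epsilon M/16\ge2\delta|\Lambda_1|$. Apply Lemma 1 with $M/4$. ∎

## 5 Components of the test

A *batch of length $T$* is a Poisson process on $E\times[0,T]$ with intensity $q$ per unit time. It is made from a Poisson$(T)$ number of observations with uniform time stamps. Different batches are independent.

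### 5.1 Markov chains from choices

Given weights $\beta$, turn an observation $(y,C)$ into an *arrow* $x\to y$ with label $C$ by drawing $x\sim P_\beta(\cdot|C)$. Arrows $x\to y$ arrive at rate
$$J_{xy}=\sum_{C\ni x,y}q(y,C)P_\beta(x|C).$$
If $q$ is IIA with weights $\gamma$, then $(\gamma_x/\beta_x)J_{xy}$ is symmetric in $x$ and $y$.

For a partition $\mathcal P$ of the items, write $V(x)$ for the block of $x$, and $x\sim y$ if $y\in V(x)$. The *crossing rate* is $\operatorname{cr}(\beta,\mathcal P)=\sum_{x\not\sim y}J_{xy}$. The partition is *$\phi$-expanding* if, for every block $V$ and every $A\subset V$ with $|A|\le|V|/2$,
$$\sum_{x\in A,\;y\in V\setminus A}(J_{xy}+J_{yx})\ge\phi|A|.$$

A batch lets us simulate the continuous-time chain with rates $J$ on a block. Each item has its own clock. While the chain is at $x$, that clock runs until the next arrow from $x$ to another item of the block, which the chain then follows. A batch of length $T$ suffices as long as no clock passes $T$. In the analysis we imagine that batches continue forever.

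Suppose the chain on $V$ is irreducible. Fix a root $z$, and let $g$ be the invariant measure with $g_z=1$. Define
$$\mathcal E(\psi)=\tfrac12\sum_{x,y\in V}g_xJ_{xy}(\psi_x-\psi_y)^2,\qquad\|u\|_*^2=\sup\{\langle u,\psi\rangle^2:\psi_z=0,\ \mathcal E(\psi)\le1\}.$$
Run the chain from $z$ until it has spent time $\tau$ at $z$. Let $\ell_x$ be the time spent at $x$, and put $Y_x=\ell_x/(\tau g_x)$. The next two lemmas are proved in the Appendix. They hold whether or not $q$ is IIA.

**Lemma 4.** *For any finite irreducible chain:*

- *(i) $\mathbb EY_x=1$ and $\operatorname{Var}\langle u,Y\rangle\le2\|u\|_*^2/\tau$.*
- *(ii) For $x\ne z$, the number of excursions from $z$ that visit $x$ is Poisson with mean $\kappa_x\ge\tau/\|\mathbf 1_x\|_*^2$. Moreover $\mathbb P(|Y_x-1|>\frac12)\le2e^{-\kappa_x/20}$, and $\mathbb P(0<Y_x\le s)\le3s$ for $s\le\frac1{16}$.*

**Lemma 5.** *Fix $\beta$, a partition $\mathcal P_0$, and $\phi>0$.*

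- *(i) From batches of total length $O(\log^4n/\phi)$ one can compute a refinement $\mathcal P$ of $\mathcal P_0$ which, with probability at least $0.99$, is $\phi$-expanding and has $\operatorname{cr}(\beta,\mathcal P)\le\operatorname{cr}(\beta,\mathcal P_0)+4\phi n\log_2n$.*
- *(ii) On an irreducible block of a $\phi$-expanding partition, $(\max\psi-\min\psi)^2\lesssim\mathcal E(\psi)\log n/(\phi\min g)$. In particular, $\|\mathbf 1_x\|_*^2\lesssim\log n/(\phi\min g)$.*

### 5.2 A pilot estimate

The simulation is useful only if $g$ is nearly constant on each block. The next lemma arranges this.

**Lemma 6.** *Let $0<\eta\le1/2$. From $O(n\log^4n/\eta+\eta^{-2})$ observations in expectation, one can compute weights $\beta$ and a partition $\mathcal P_0$ with the following property. If $q$ is IIA with weights $\gamma$, then with probability at least $0.95$,*
$$\operatorname{cr}(\beta,\mathcal P_0)\le\eta\qquad\text{and}\qquad\gamma_x/\beta_x\le2\gamma_z/\beta_z\ \text{ whenever }x\sim z.$$

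*Proof.* Apply Lemma 5(i) to the true weights $\gamma$ and the one-block partition. It shows that there exists a $\phi$-expanding partition $\mathcal P^*$ with $\operatorname{cr}(\gamma,\mathcal P^*)\le\eta/400$, where $\phi\asymp\eta/(n\log n)$. This partition is used only in the analysis.

Take a batch of length $2\tau$, where $\tau=K\log^2n/\phi$. Let $R_v$ be the number of times item $v$ is chosen. Fix $x\neq z$, and let $\mathcal F$ record the number of observations of each set, together with $R_v$ for $v\ne x,z$.

*Step 1: if $x,z$ lie in the same block $V$ of $\mathcal P^*$, then no $\mathcal F$-measurable guess equals $R_x$ with probability above $1/40$.*

Form arrows using $\gamma$. Arrows $u\to v$ with label $C$ have rate $w_CP_\gamma(u|C)P_\gamma(v|C)$, which is symmetric in $u,v$. Run the clocks of $x$ and $z$ for time $\tau$ each. Follow every resulting excursion in $V$ until it reaches $\{x,z\}$.

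This is the chain with $x$ and $z$ glued into one root, and its invariant measure is constant. Gluing preserves the energy of functions that vanish at $x$ and $z$. So Lemmas 4 and 5(ii) show that, for large $K$, the event $\Omega=\{\ell_v\le2\tau\text{ for all }v\}$ has probability at least $0.99$. Applied to the unglued chain, they show that the number $H$ of excursions joining $x$ and $z$ is Poisson with mean $\gtrsim K$.

The excursions, with their labels and holding times, form a Poisson process. Its intensity is invariant under reversal, because the labelled rates are symmetric. By the strong Markov property, the unused arrows at each $v$, timed from $\ell_v$, are independent of the excursions.

Now condition on the unused arrows, the arrows not involved in the chain, and the multiset of excursions, but forget the directions of the $H$ joining excursions. Those directions are independent fair coins, and the conditioning determines whether $\Omega$ holds.

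On $\Omega$, all the excursions lie inside the batch. The observed choices are the heads of the arrows. Reversing a joining excursion preserves its labels and exchanges one choice of $x$ with one choice of $z$. Thus $\mathcal F$ is fixed, while $R_x$ is a shifted $\mathrm{Bin}(H,\frac12)$ variable. A guess therefore succeeds with probability at most $0.01+\mathbb E(1+H)^{-1/2}\le1/40$.

*Step 2: confidence bounds.* Let $t_{xz}=\log(\gamma_x/\gamma_z)$. Given $\mathcal F$, the law of $R_x$ is $Q_{t_{xz}}$, where $Q_s(k)\propto A_ke^{sk}$ and the coefficients $A_k$ are computable from $\mathcal F$. The quantity $Q_s((-\infty,R_x])$ is nonincreasing in $s$. Set
$$U=\sup\{s:Q_s((-\infty,R_x])>1/10\}.$$
Then $\mathbb P(U<t_{xz})\le1/10$.

Let $k_1$ be the largest integer with $Q_{t_{xz}}([k_1,\infty))\ge1/20$. If $R_x\le k_1-8$, then
$$Q_{t_{xz}+\log2}((-\infty,R_x])\le20\cdot2^{-8}<1/10,$$
so $U\le t_{xz}+\log2$. For pairs in a common block of $\mathcal P^*$, Step 1 therefore gives
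$$\mathbb P(U>t_{xz}+\log2)\le\tfrac1{20}+8\,\mathbb E\max_kQ_{t_{xz}}(k)\le\tfrac14 .$$

Let $U_{xz}$ be the median of $U$ over $O(\log n)$ batches. With probability at least $0.99$, we have $U_{xz}\ge t_{xz}$ for all pairs, and $U_{xz}\le t_{xz}+\log2$ within the blocks of $\mathcal P^*$. Assume this holds.

*Step 3: selection.* Call $(\beta,\mathcal P)$ *admissible* if $U_{xz}\le\log(2\beta_x/\beta_z)$ for all distinct $x\sim z$. The partition into singletons is always admissible. Every admissible pair satisfies the ratio bound of the lemma, and $(\gamma,\mathcal P^*)$ is admissible.

Draw $k=\lceil Kn\log(n/\eta)/\eta\rceil$ fresh observations $(y,C)$, each with an independent uniform $u\in[0,1]$. The event $\{u\beta(C)<\beta(C\setminus V(y))\}$ has probability $\operatorname{cr}(\beta,\mathcal P)$. Output an admissible pair that minimizes its empirical frequency $\widehat{\operatorname{cr}}$.

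For fixed $\mathcal P$, the event is a linear inequality in $\beta$. By Sauer's lemma, these events cut out at most $\Gamma=n^n(2k+1)^n$ subsets of any $2k$ points. The Vapnik–Chervonenkis relative deviation inequality [2, Theorem 5.1] gives, with probability at least $0.99$ and simultaneously for all $(\beta,\mathcal P)$,
$$\operatorname{cr}\le2\widehat{\operatorname{cr}}+4\log(400\Gamma)/k\le2\widehat{\operatorname{cr}}+\eta/2.$$
By Markov's inequality, $\widehat{\operatorname{cr}}(\gamma,\mathcal P^*)\le\eta/4$ with probability at least $0.99$. So the output has crossing rate at most $\eta$.

Step 2 uses total length $O(n\log^4n/\eta)$. Considering $\eta\ge n^{-2}$ and $\eta<n^{-2}$ separately gives $k\lesssim n\log n/\eta+\eta^{-2}$. ∎

### 5.3 An unbiased statistic

Fix $\beta$ and $\mathcal P$. For $\nu\in\mathbb R^E$ and $g\in\mathbb R^{\mathcal X}$, define the bilinear discrepancy
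$$B(\nu,g)(x,C)=\sum_{y\in C,\;y\sim x}\big[\nu(x,C)P_\beta(y|C)g_y-\nu(y,C)P_\beta(x|C)g_x\big].$$
Assume the chain is irreducible on every block. Let $g$ be invariant on each block and equal to $1$ at its root, and put $\Delta=B(q,g)$. This vector has three properties.

First, $\Delta$ is a circulation. Its sums at sets vanish by antisymmetry, and its sums at items vanish by invariance of $g$.

Second, if $q$ is IIA, then $g\propto\gamma/\beta$ on each block, so $\Delta=0$.

Third, if $q$ is $\delta$-far, then
$$\|\Delta\|_1\ge2\delta\min g-2\operatorname{cr}(\beta,\mathcal P)\max g.\tag{4}$$
To see this, drop the restriction $y\sim x$. The sum becomes $\big(\sum_yP_\beta(y|C)g_y\big)\big(q(x,C)-w_CP_{\beta g}(x|C)\big)$, which has $\ell_1$ norm at least $2\delta\min g$. The added terms have total absolute value at most $2\operatorname{cr}(\beta,\mathcal P)\max g$.

Given positive numbers $\omega_C$, set
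$$\pi(x,C)=\omega_CP_\beta(x|C)+\frac1d,\qquad\langle u,v\rangle_\pi=\sum_e\frac{u_ev_e}{\pi_e}.$$
Let $\Pi$ be the orthogonal projection onto circulations in this inner product.

Let $\hat q$ be the counts in a batch of length $N$, divided by $N$. Let $\hat g=\ell/N$ come from an independent run with $\tau=N$ on each block. With an independent copy $(\hat q',\hat g')$, define
$$Z=\langle\Pi B(\hat q,\hat g),\ \Pi B(\hat q',\hat g')\rangle_\pi .$$

**Lemma 7.** *Suppose $\frac1{40}\le g_x\le90$ and $\operatorname{Var}Y_x\le\rho\le1$ for all $x$. Put $D^2=\sum_C|C|(w_C/\omega_C-1)_+^2$. Then $\mathbb EZ=\|\Delta\|_\pi^2$ and $\operatorname{Var}Z\le\Phi^2+2\Phi\|\Delta\|_\pi^2$, where*
$$\Phi\lesssim\frac{\sqrt r+D+\sqrt d\,\|\Delta\|_\pi}{N}+\rho\|\Delta\|_\pi^2 .$$

*Proof.* Bilinearity and Lemma 4 give $\mathbb EB(\hat q,\hat g)=\Delta=\Pi\Delta$. The formula for the mean follows. So does the variance bound, with $\Phi$ the Frobenius norm of the covariance of $\Pi B(\hat q,\hat g)$ in $\pi$-orthonormal coordinates.

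It remains to bound $\Phi$. Write $p(x,C)=w_CP_\beta(x|C)$ and $q(V,C)=\sum_{y\in V\cap C}q(y,C)$. Fix $f\in\mathbb R^E$, paired with vectors by the ordinary dot product.

*Noise from $\hat q$.* Given $\hat g$, the variance of $f\cdot B(\hat q,\hat g)$ is
$$\frac1N\sum_{(y,C)}q(y,C)\Big(\sum_{x\in C,\,x\sim y}P_\beta(x|C)\hat g_x(f_{y,C}-f_{x,C})\Big)^2 .$$
We have $\mathbb E\hat g_x^2\lesssim1$. By Jensen's inequality, the expectation of this variance is
$$\lesssim \frac1N\sum_{(y,C)}\big[q(y,C)P_\beta(V(y)\cap C\,|\,C)+p(y,C)\big]f_{y,C}^2 .$$
The definition of $\Delta$ and the bounds on $g$ give $q(y,C)P_\beta(V(y)\cap C|C)\lesssim|\Delta(y,C)|+p(y,C)$. So this part of the covariance is at most a constant times $\operatorname{diag}(|\Delta|+p)/N$.

*Noise from $\hat g$.* Put $\zeta=Y-1$. Let $\bar\zeta_{V,C}$ be the average of $\zeta$ over $V\cap C$ with weights $\beta_xg_x$. For $x\in V\cap C$,
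$$B(q,\hat g)(x,C)-\Delta(x,C)=\bar\zeta_{V,C}\,\Delta(x,C)-q(V,C)P_\beta(x|C)g_x(\zeta_x-\bar\zeta_{V,C}).$$
The first term defines a centered vector whose expected squared $\pi$-norm is at most $\rho\|\Delta\|_\pi^2$.

For the second term, work on one block and replace $\zeta$ by a deterministic $\psi$. A weighted mean minimizes squared deviation, so
$$\sum_Cq(V,C)\sum_{x\in V\cap C}P_\beta(x|C)g_x(\psi_x-\bar\psi_{V,C})^2\le\sum_{x,y\in V}g_xJ_{xy}(\psi_x-\psi_y)^2=2\mathcal E(\psi).$$
By Cauchy–Schwarz, the pairing of $f$ with the second term is a linear functional $\langle u,\zeta\rangle$ with $\|u\|_*^2\lesssim\sum_{x\in V}\sum_{C\ni x}p(x,C)f_{x,C}^2$. Runs on different blocks are independent. So Lemma 4(i) bounds the covariance of the second term by a constant times $\operatorname{diag}(p)/N$.

*Conclusion.* In $\pi$-orthonormal coordinates, the covariance of $B(\hat q,\hat g)$ is therefore at most a constant times
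$$\frac1N\Big(I+\operatorname{diag}\big((w_C/\omega_C-1)_+\big)+\operatorname{diag}(|\Delta|/\pi)\Big)+\Sigma,$$
where $\Sigma\succeq0$ and $\operatorname{tr}\Sigma\le\rho\|\Delta\|_\pi^2$. The Frobenius norm is monotone on positive semidefinite matrices and does not increase under projection. After projection, $I$ has norm $\sqrt r$. The first diagonal matrix has norm $D$. The second has norm at most $\sqrt d\,\|\Delta\|_\pi$, because $\pi\ge1/d$. ∎

## 6 Proof of main result

Parts (a) and (b) are Lemmas 2 and 3. For (c), put
$$\eta=\delta/10^5,\qquad\phi=\frac{\eta}{4n\log_2n},\qquad N=\lceil K_0(F+n\log^5n/\delta)\rceil,$$
where $K_0$ is a large constant. The test uses fresh data in each step.

1. Compute $(\beta,\mathcal P_0)$ by Lemma 6. Refine $\mathcal P_0$ to $\mathcal P$ by Lemma 5(i).
2. Draw $O(1/\eta)$ arrows, and reject if a fraction greater than $3\eta$ of them cross $\mathcal P$.
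3. Twice, use a batch of length $3N$ to run the chain on every block with $\tau=N$. Reject unless $N/4\le\ell_x\le3N$ for all $x$ in both runs.
4. Draw $N$ observations, and let $X_C$ count those with set $C$. Put $\omega_C=X_C/N+\sqrt{|C|}/S$.
5. Compute $Z$ from the runs in step 3 and two further batches. Reject if $Z>\delta^2/10^4$, and otherwise accept.

The expected number of observations is $O(N)$. Stopping at $100$ times that number adds at most $0.01$ to each error. We analyze $Z$ as computed from untruncated runs. It agrees with the actual statistic whenever step 3 passes.

**Concentration.** In step 4, $\sum_e\pi_e=3$. Also $(w_C/\omega_C-1)_+\le|w_C-X_C/N|\,S/\sqrt{|C|}$, so $\mathbb ED^2\le S^2/N$. Hence $D\le10S/\sqrt N$ with probability at least $0.99$.

Suppose that this holds, that $\mathcal P$ is $\phi$-expanding with irreducible blocks, and that $\frac1{40}\le g\le90$. Lemmas 4 and 5(ii) allow $\rho\lesssim\log n/(\phi N)\lesssim1/K_0$. Using $d\le2r+2n$, Lemma 7 gives $\Phi\lesssim(\delta^2+\|\Delta\|_\pi^2)/K_0$. By Chebyshev's inequality, for large $K_0$, with probability at least $0.99$,
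$$\big|Z-\|\Delta\|_\pi^2\big|\le10^{-5}(\delta^2+\|\Delta\|_\pi^2).\tag{5}$$

**Under IIA.** With probability at least $0.94$, step 1 yields a $\phi$-expanding partition with crossing rate at most $2\eta$, on whose blocks $\gamma/\beta$ varies by at most a factor $2$. The blocks are irreducible, by expansion and reversibility, and $\frac12\le g\le2$.

Step 2 then passes with probability at least $0.99$. So does step 3, by Lemma 4(ii), since $\kappa_x\gtrsim N\phi/\log n\gtrsim K_0\log n$. Finally $\Delta=0$, so (5) makes step 5 accept. The total error is below $1/3$.

**Under a $\delta$-far system.** With probability at least $0.99$, $\mathcal P$ is $\phi$-expanding. Condition on such an outcome of step 1. If the crossing rate exceeds $4\eta$, then step 2 rejects with probability at least $0.99$. If a run passes with probability below $0.1$, then step 3 rejects with probability at least $0.9$. Assume neither is the case.

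A passing run visits every item of a block and ends at the root, so each block is irreducible. Markov's inequality applied to $\mathbb P(\ell_x\ge N/4)\ge0.1$ gives $g_x\ge1/40$. Lemma 4(ii) applied to $\mathbb P(0<Y_x\le3/g_x)\ge0.1$ gives $g_x\le90$.

Now (4) yields $\|\Delta\|_1\ge\delta/20-720\eta\ge\delta/40$. By Cauchy–Schwarz, $\|\Delta\|_\pi^2\ge\|\Delta\|_1^2/3\ge\delta^2/4800$. So (5) makes step 5 reject. The total error is again below $1/3$, which proves (c).

**The bounds (2).** Only the first remains. If the hypothesis of (a) fails, then $d<4n$ and $\sqrt r/\delta^2\lesssim d/(\sqrt r\,\delta)\lesssim n/\delta$. If the hypothesis of (b) fails, then
$$\frac{S^{2/3}}{\delta^{4/3}}\lesssim\Big(\frac{n\log n}\delta\Big)^{2/3}\Big(\frac1{\delta^2}\Big)^{1/3}\le\frac{n\log n}\delta+\frac{\sqrt r}{\delta^2}.$$
This completes the proof of Theorem 1. ∎

*Proof of Corollary 1.* Either hypothesis gives $F\ge n\log^5n/\delta$, so (2) gives $N_\delta\asymp F$ for large $n$. For bounded $n$, parts (a) and (c) give $N_\delta\asymp\delta^{-2}\asymp F$ for every collection, after decreasing $c$. ∎

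## 7 Bounds for specific comparison incidence graphs

### 7.1 All subsets and all pairs

For all subsets of size at least two, $r\asymp n2^n$ and $S\asymp\sqrt n\,2^n$. For all subsets of size $k$, where $2\le k\le n-2$, we have $r\asymp k\binom nk$ and $S=\sqrt k\binom nk$. Corollary 1 and its proof apply in both cases. The second case gives
$$N_\delta\asymp\frac{\sqrt{k\binom nk}}{\delta^2}+\frac{k^{1/3}\binom nk^{2/3}}{\delta^{4/3}}.$$
This yields the first two rows of the table.

### 7.2 The single big cycle

For $n$ pairs arranged in a cycle, $r=1$ and $S=\sqrt2\,n$. Theorem 1 gives $N_\delta\gtrsim\delta^{-2}$ for $\delta\le c/n$, and $N_\delta\asymp\delta^{-2}$ for $\delta\le c/(n\log^5n)$. This removes the factor $n^{-2}$, which [16] suspected to be an artifact of the proof.

### 7.3 Many cycles of moderate length

*Proof of Theorem 2.* Let $L=\lceil\log_2n\rceil$ and $M=n/(160L^3\delta)$. Take at least $n/(2L^2)$ disjoint cycles, each made of $L^2$ pairs, and one further pair disjoint from them. Add arbitrary pairs to obtain a connected collection of $m$ pairs. The added pairs get intensity zero, and the further pair gets intensity $M$, split evenly.

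Let $A+L\sim\mathrm{Bin}(2L,\frac12)$. Let $\nu_0$ and $\nu_1$ be the laws of $A^2/(20L)$ conditioned on $A$ even and $A$ odd, respectively. The alternating sum $\sum_j(-1)^j\binom{2L}{L+j}j^{2i}$ vanishes for $i<L$, so these laws share their moments of order below $L$. Both are supported in $[0,L/20]$. Moreover $\nu_0(\{0\})\ge L^{-1/2}$, while $\nu_1$ has no mass below $1/(20L)$.

In $\Lambda_i$, give each cycle pair an independent intensity from $\nu_i$, and place all of it on the clockwise item. For $\delta\le c/\log^4n$, the total mass is in $[M,2M]$.

Under $\Lambda_0$, every cycle contains a pair of intensity zero, except with probability at most $ne^{-L^{3/2}}$. The remaining pairs then form a forest, and any intensities on a forest of pairs lie in $\mathcal K$.

Under $\Lambda_1$, consider any $(a_xb_C)$. Every cycle has a pair on which $a$ does not increase clockwise, and that pair contributes $\ell_1$ error at least $1/(20L)$. Thus $\operatorname{dist}(\Lambda_1)\ge n/(40L^3)\ge2\delta|\Lambda_1|$.

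Finally, expand the Poisson probabilities in powers of the intensity. The total variation distance for one pair is at most $\sum_{i\ge L}(L/10)^i/i!\le2\cdot3^{-L}$. The sum over at most $n$ pairs tends to zero, so Lemma 1 applies. ∎

In the range of Theorem 2, the hardest collection of $m$ pairs therefore has complexity
$$\frac{\sqrt m}{\delta^2}+\frac{m^{2/3}}{\delta^{4/3}}+\frac n\delta$$
up to logarithms in the last term. Taking $\delta=c/\log^4n$ and $m\le n^{3/2}/\log^7n$ gives $N_\delta/F\to\infty$. So the exponent $3/2$ in Corollary 1 is optimal.

Below that threshold, set sizes do not determine $N_\delta$. Take instead a connected core on $\lceil2\sqrt m\rceil$ items, and attach every other item by a pendant pair, for $m$ pairs in total. Pendant pairs can be fitted exactly in $\mathcal K$, so merging them all into one preserves $\operatorname{dist}$. Theorem 1(c), applied to the merged collection, gives $N_\delta\lesssim F$, with the same $n$, $m$, $r$ and $S$ as before.

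### 7.4 Known set frequencies

If $w$ is known and positive, take $\omega=w$ in step 4. Then $D=0$ and $\sum_e\pi_e=2$, and the same proof gives a test using $O(\sqrt r/\delta^2+n\log^5n/\delta)$ observations. For rich collections, the term $S^{2/3}/\delta^{4/3}$ is thus the price of not knowing how often each set is offered.

## 8 Conclusions

Two statistics of a collection, $r$ and $S$, determine the cost of testing IIA up to constants and an additive $\tilde O(n/\delta)$. That additive term is unavoidable in general. We have not determined $N_\delta$ for each individual sparse collection in the regime where it dominates, and Section 7.3 shows that any such result needs finer information about the graph. We have not optimized the logarithms or constants. Our test is also not computationally efficient as written, since Lemmas 5 and 6 search over partitions and Lemma 6 evaluates exact conditional laws.

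## Appendix

### A.1 Lemmas and facts: occupation times

*Proof of Lemma 4.* Excursions from $z$ form a Poisson process indexed by the time spent at $z$. The standard excursion formula for the invariant measure gives $\mathbb E\ell_x=\tau g_x$.

Let $G(x,y)$ be the expected time spent at $y$ before hitting $z$, starting from $x$. Since $Y_z=1$, we may assume $u_z=0$. The variance formula for Poisson sums and the Markov property give
$$\operatorname{Var}\langle u,Y\rangle=\frac2\tau\sum_{x,y\ne z}u_xG(x,y)\frac{u_y}{g_y}=\frac2\tau\langle u,\psi\rangle,$$
where $\psi=G(u/g)$ and $\psi_z=0$. If $\mathcal L$ is the generator, then $-\mathcal L\psi=u/g$ away from $z$. Invariance of $g$ gives
$$\mathcal E(\psi)=-\sum_xg_x\psi_x(\mathcal L\psi)_x=\langle u,\psi\rangle .$$
Since $\langle u,\psi\rangle^2\le\|u\|_*^2\,\mathcal E(\psi)$, we get $\langle u,\psi\rangle\le\|u\|_*^2$. This proves (i).

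An excursion that visits $x$ spends an exponentially distributed total time there. So $Y_x$ is a sum of a Poisson$(\kappa)$ number of independent exponentials, where $\kappa=\kappa_x$. Each has mean $1/\kappa$, because $\mathbb EY_x=1$. Thus $\operatorname{Var}Y_x=2/\kappa$, and (i) gives the bound on $\kappa$.

For $\lambda<\kappa$, we have $\log\mathbb Ee^{\lambda(Y_x-1)}=\lambda^2/(\kappa-\lambda)$. Chernoff's method bounds each of the two tails by $\exp(-\kappa(\sqrt{3/2}-1)^2)\le e^{-\kappa/20}$. Finally, for $s\le1/16$,
$$\mathbb P(0<Y_x\le s)\le e^{-\kappa}\sum_{j\ge1}\frac{(\kappa^2s)^j}{(j!)^2}\le\kappa^2s\,e^{-\kappa+2\kappa\sqrt s}\le3s.\qquad∎$$

### A.2 Lemmas and facts: expanding partitions

*Proof of Lemma 5(ii).* Sort the values of $\psi$ on $V$, and let $t_1,\dots,t_{|V|-1}$ be the consecutive gaps. A squared difference is at least the sum of the squares of the gaps it spans. Expansion therefore gives
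$$2\mathcal E(\psi)\ge\phi\,(\min g)\sum_j\min(j,|V|-j)\,t_j^2 .$$
Apply Cauchy–Schwarz to $\sum_jt_j$. ∎

*Proof of Lemma 5(i).* For $\mathcal Q$ refining $\mathcal R$, let $a(\mathcal Q|\mathcal R)$ be the increase in crossing rate. Let
$$h(\mathcal Q|\mathcal R)=\sum_x\log_2\frac{|V_{\mathcal R}(x)|}{|V_{\mathcal Q}(x)|}\le n\log_2n.$$
Both quantities add along successive refinements. If $k$ items lie outside a chosen largest piece of their $\mathcal R$-block, then $h\ge k$. At most $n^{2k}$ refinements have a given value of $k$.

Put $I=\lceil\log_2(n\log_2n)\rceil+2$, $\varepsilon=1/(30I)$ and $\phi_j=(3-j/I)\phi$. In round $j=0,\dots,I-1$, take a fresh batch of length $T=K\log n/(\varepsilon^2\phi)$. Estimate $a$ by the corresponding arrow count divided by $T$, and call the estimate $\hat a$. Let $\mathcal P_{j+1}$ minimize $\hat a(\mathcal Q|\mathcal P_j)-\phi_jh(\mathcal Q|\mathcal P_j)$ over refinements $\mathcal Q$ of $\mathcal P_j$. Output $\mathcal P_I$. The total length is $O(\log^4n/\phi)$.

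By Bernstein's inequality, for a fixed refinement of $\mathcal P_j$, the bound
$$|\hat a-a|\le\varepsilon(a+\phi h)\tag{6}$$
fails with probability at most $2e^{-T\varepsilon^2\phi h/3}$. Summing over $k$ and $j$ shows that, with probability at least $0.99$, (6) holds for all refinements in all rounds. Assume it does.

Write $a_j,h_j$ for the values at $(\mathcal P_{j+1}|\mathcal P_j)$. Comparing the minimizer with $\mathcal Q=\mathcal P_j$ and using (6) gives
$$a_j\le(\phi_j+5\varepsilon\phi)h_j\le4\phi h_j.\tag{7}$$
Summing over $j$ proves the bound on the crossing rate.

Now let $\mathcal Q$ refine $\mathcal P_{j+1}$, with values $a,h$ at $(\mathcal Q|\mathcal P_{j+1})$. Minimality gives $\hat a(\mathcal Q|\mathcal P_j)-\hat a(\mathcal P_{j+1}|\mathcal P_j)\ge\phi_jh$. By (6) and (7), the left side is at most $(1+\varepsilon)a+\varepsilon\phi h+10\varepsilon\phi h_j$. Hence
$$a\ge(\phi_j-4\varepsilon\phi)h-10\varepsilon\phi h_j.\tag{8}$$

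Take $\mathcal Q=\mathcal P_{j+2}$ and compare with (7) for round $j+1$. This gives $(1/I-9\varepsilon)h_{j+1}\le10\varepsilon h_j$, so $h_{j+1}\le h_j/2$. Therefore $h_{I-1}<1$, which forces $h_{I-1}=0$.

With $j=I-1$, inequality (8) now says that $a\ge\phi h$ for every refinement of $\mathcal P_I$. Splitting a set $A$ with $|A|\le|V|/2$ from a block $V$ has $h\ge|A|$. So $\mathcal P_I$ is $\phi$-expanding. ∎
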